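\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Extract}{\textnormal{\textsc{Extract}}}

\title{Memory versus Cryptography in Mirror Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(a,b)$-mirror game of Garg and Schneider (ITCS '19), Alice and Bob alternately name $a$ and $b$ numbers from $\{1,\dots,N\}$, and whoever repeats a number loses. We determine when a polynomial-time player with $o(N)$ bits of memory can avoid losing to polynomial-time opponents. In the original game, where $a=b=1$ and $N$ is even, Alice can do so \emph{if and only if one-way functions exist}. In general, suppose the player names $v$ numbers per turn, her opponent names $u$, and the obvious mirror strategy is unavailable. If $u$ divides $v$, the same equivalence holds. Otherwise, she needs $\Omega(N)$ bits even if she has a secret random oracle and the opponent moves uniformly at random. As a consequence, we obtain the deterministic space complexity of every mirror game, which answers two open problems of Garg and Schneider. Our attack resembles the seed elimination adversary that Kelman, Linder, and Raskhodnikova devised for property testing. Its main new ingredient is a polynomial-time procedure that extracts a partial mirror strategy from any successful player with small memory.
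\end{abstract}

\section{Introduction}\label{sec:intro}

Mirror games \cite{GS19} ask how much one must remember in order not to repeat the past. Alice and Bob take turns naming numbers from $[N]$, and the first to repeat a number loses. When $N$ is even, Bob needs essentially no memory: he answers $x$ with $N+1-x$. Alice, who starts, has no such option. Garg and Schneider \cite{GS19} proved that a deterministic Alice needs $\Omega(N)$ bits. On the other hand, if she has free access to a secret random matching, then polylogarithmic memory suffices \cite{Fei19}.

A random matching is too large to store, but a pseudorandom one is not. So, if one-way functions exist, Alice can withstand every polynomial-time Bob with $N^{\varepsilon}$ bits (see the discussions in \cite{MenN22,MagN22}). This leaves open whether cryptography is \emph{needed}. A lower bound against computationally unbounded opponents cannot answer this question, since the attack behind it might take exponential time. We show that cryptography is needed.

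We also settle the general $(a,b)$-game, in which Alice names $a$ numbers per turn and Bob names $b$. Here little was known even about deterministic strategies. The lower bounds of \cite{GS19} rest on Oddtown-type theorems and require $a+b$ to be prime. Their Open Problem~1 asks whether either side has a low-space strategy when $a,b>1$, for instance in the $(2,2)$-game, and whether any game has intermediate space complexity. Their Open Problem~4 asks for linear lower bounds when $a+b$ is composite. We answer both. We also identify exactly the games in which a random oracle permits sublinear memory, which addresses the part of their Open Problem~3 that concerns oracles.

\subsection{Our results}

We call the side with bounded memory \emph{the player} (she) and the other side \emph{the opponent} (he). She names $v$ numbers per turn and he names $u$, where $u$ and $v$ are constants. If $u=1$ and the count of unnamed numbers at his turns is divisible by $v+1$, she can split the numbers into blocks of size $v+1$ and finish every block that he touches. We call this setting \emph{mirrored}. Our results cover all other settings.

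\subsubsection{When cryptography is necessary and sufficient}

\begin{theorem}[Informal version of Theorem~\ref{thm:owf}]\label{thm:intro-owf}
Suppose that $u$ divides $v$ and the setting is not mirrored. Some polynomial-time player with $o(N)$ bits of memory survives every polynomial-time opponent with constant probability if and only if one-way functions exist.
\end{theorem}

This applies to Alice in the original game and to both sides in the $(2,2)$-game. The attack needs an inverter for just one purpose: to sample a memory state that is consistent with the set of numbers named so far. Everything else in it is unconditional and uses the player as a black box.

\subsubsection{When nothing helps}

\begin{theorem}[Informal version of Theorem~\ref{thm:attack}, Item~\ref{item:indivisible}]\label{thm:intro-indivisible}
If $u$ does not divide $v$, then the player needs $\Omega(N)$ bits to survive with constant probability. This holds even if she has a secret random oracle and the opponent always names a uniformly random unnamed number.
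\end{theorem}

In contrast, when $u$ divides $v$, a random oracle reduces her memory to $\operatorname{polylog}N$ (Lemma~\ref{lem:oracle}). For deterministic players, the two cases merge.

\begin{corollary}[Informal version of Corollary~\ref{cor:det}]
A deterministic player needs $\Omega(N)$ bits in every setting that is not mirrored.
\end{corollary}

\begin{remark}
The constants in our lower bounds are tiny, and they depend on $u$, $v$, and the survival probability. We have not tried to optimize them.
\end{remark}

\subsubsection{Seed elimination and mirror extraction}

Kelman, Linder, and Raskhodnikova \cite[Section~4]{KLR24} bound the randomness of property testers that face online erasures. Their adversary runs the tester's code on the seeds consistent with the history and erases the indices that those runs are about to query. They then merge the tester and the adversary into one algorithm, which is too efficient to exist. Naming a number in the mirror game amounts to erasing it, and our attack has a similar outline. Our opponent runs the player's code from a state consistent with the history and takes the replies revealed by those runs. Merging the two sides gives an impossibly short description of the set of unnamed numbers.

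Our problem differs from that of \cite{KLR24} in two ways. Our opponent has no time to enumerate seeds. Moreover, the player tosses fresh coins, so her moves may never become predictable. We therefore extract a lasting feature of her strategy from a single sampled state.

\begin{lemma}[Informal version of Lemma~\ref{lem:extract}]
Suppose a player with small memory survives random play. Then, from one of her states late in the game, we can efficiently find $\Omega(N)$ disjoint groups of $1+\lceil v/u\rceil$ unnamed numbers such that any member of a group makes the others cheap to describe.
\end{lemma}

The difficulty is that her replies may be delayed, and each may depend on many moves. We show that the replies to overlapping lists of moves must overlap heavily, while the replies to independent lists hardly overlap. An orthogonal decomposition then attributes almost every reply to a single move.

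On average, a move accounts for $v/u$ replies. If this ratio is not an integer, some moves account for more, and that alone gives too short a description. If it is an integer, the opponent plays the mirror strategy on the extracted groups himself.

\subsection{Related work}

\paragraph{Mirror games} The closest results are those of \cite{GS19} and of Magen and Naor \cite{MagN22}. The latter prove a linear lower bound in the $(1,1)$-game for a randomized Alice whose memory is visible to Bob. Their constants are far better than ours. Our attack runs in polynomial time, extends to the general game, and does not need to see the true memory. The oracle strategies of \cite{GS19,Fei19} are for the $(1,1)$-game, and Menuhin and Naor \cite{MenN22} relate them to card guessing. Our upper bound is a routine extension of these strategies. Our Claim~\ref{claim:spread} is a probabilistic counterpart of the covering bound in \cite{GS19}.

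\paragraph{Adaptive adversaries and one-way functions} Adversaries that learn a short seed also appear in Stoeckl's work on missing item finding \cite{Sto23}. Chakrabarti and Stoeckl \cite{CS24} show that fresh coins can defeat them. Replacing exhaustive search with the inverter of Impagliazzo and Luby \cite{IL89} is an established way to derive one-way functions. See Naor and Rothblum \cite{NR09} on memory checking, and the related result of Naor and Yogev \cite{NY15} on Bloom filters.

\paragraph{Analytic tools} Our choice of a scale with little mutual information resembles correlation rounding \cite{RT12}. The principle that slowly growing events have local causes comes from the work of Friedgut and Bourgain on coarse thresholds \cite{Fri99}. We need only an elementary level-one estimate, of the kind found in \cite{OD14}, and we prove it below.

\section{Preliminaries}\label{sec:prelim}

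\paragraph{Notation} We write $[N]=\{1,\dots,N\}$. Logarithms and entropies are binary. Throughout,
\[
w=u+v,\qquad \alpha=\frac vu,\qquad \beta=\frac uw=\frac1{1+\alpha},\qquad h=\lceil\alpha\rceil .
\]

\paragraph{Games and strategies}
\begin{definition}[Mirror game \cite{GS19}, setting]
In the $(a,b)$-mirror game, Alice names $a$ numbers from $[N]$ one at a time, then Bob names $b$, and so on. The game stops when someone repeats a number, and thereby loses, or when all numbers have been named. The player \emph{survives} if she does not lose.

A \emph{setting} fixes $a$, $b$, the side of the player, and the residue of $N$ modulo $w$. Asymptotic statements refer to $N$ with that residue. A setting is \emph{mirrored} if $u=1$ and $w$ divides the count of unnamed numbers at the opponent's turns. The \emph{uniform opponent} always names a uniformly random unnamed number.
\end{definition}

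\begin{definition}[Strategy with $s$ bits of memory]
At each of her turns, the player receives $1^N$, the turn number, her current \emph{state} in $\zo^s$, and the numbers just named by the opponent. She tosses fresh private coins and outputs her numbers and a new state. The strategy is defined on all such inputs, including those that cannot occur in play. It is \emph{efficient} if it is a probabilistic polynomial-time algorithm. A strategy \emph{with an oracle} may also read a secret random object of any size, drawn before the game.
\end{definition}

Memory used within a turn is free, so our lower bounds also apply in the models of \cite{GS19}.

\paragraph{Cryptography} One-way functions are meant in the standard sense: they resist every probabilistic polynomial-time inverter on all sufficiently large input lengths.

\begin{fact}[\cite{IL89}]\label{fact:IL}
Suppose one-way functions do not exist. For every polynomial-time computable $f$ and constant $\delta>0$, there is a probabilistic polynomial-time algorithm $I$ with the following property. For infinitely many $n$, if $\xi$ is uniform in $\zo^n$, then $(\xi,f(\xi))$ and $(I(1^n,f(\xi)),f(\xi))$ are within statistical distance $\delta$.
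\end{fact}

\begin{fact}[\cite{HILL99,GGM86}]\label{fact:PRF}
If one-way functions exist, then there is a pseudorandom function family with $n$-bit keys, inputs, and outputs.
\end{fact}

\paragraph{Functions on product spaces}
\begin{fact}[Orthogonal decomposition {\cite[Chapter 8]{OD14}}]\label{fact:ES}
Let $R$ be a finite set, let $x$ be uniform in $R^k$, and let $f:R^k\to\mathbb R$. There are numbers $W_0(f),\dots,W_k(f)\ge0$ with sum $\E[f^2]$ such that
\[
W_0(f)=(\E f)^2,\qquad W_1(f)=\sum_{i=1}^k\operatorname{Var}\big(\E[f\mid x_i]\big),\qquad \E[f(x)f(x')]=\sum_j\rho^jW_j(f).
\]
Here $x'$ is obtained by keeping each coordinate of $x$ independently with probability $\rho$ and resampling it otherwise.
\end{fact}

\section{Attacks on players with small memory}\label{sec:attack}

This section contains our lower bounds. Our opponent starts with an \emph{opening}: he plays uniformly until $r$ numbers remain, for a randomly chosen $r$. Let $R$ be the set of these numbers, and let $\sigma$ be the player's state at that moment. He is then handed a list of polynomially many \emph{candidate} states. The list is \emph{$\delta$-faithful} if, for the candidate $\sigma'$ in some fixed position, $(r,R,\sigma')$ and $(r,R,\sigma)$ are within statistical distance $\delta$. If the player loses during the opening, both triples equal $\bot$, and every event about $R$ or $\sigma$ is considered false.

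\begin{theorem}[Attacks]\label{thm:attack}
Fix a setting that is not mirrored and $\delta\in(0,1)$. There is $c>0$ such that the following hold for all sufficiently large $N$ and every strategy with $s\le cN$ bits of memory.
\begin{enumerate}
\item\label{item:indivisible} If $u\nmid v$, the player survives the uniform opponent with probability at most $2\delta$. This is also true of strategies with an oracle.
\item\label{item:divisible} If $u\mid v$ and the candidates are $\delta$-faithful, she survives Algorithm~\ref{alg:attack} with probability at most $4\delta$. The algorithm runs in polynomial time, given her strategy as a subroutine.
\end{enumerate}
\end{theorem}

The opponent can compute the state of a deterministic player by replaying the game, which gives the following.

\begin{corollary}\label{cor:det}
In every setting that is not mirrored, a deterministic strategy that always survives uses $\Omega(N)$ bits of memory.
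\end{corollary}

Since $N$ bits always suffice, the deterministic space complexity is either $O(\log N)$ or $\Theta(N)$. It is $\Theta(N)$ for both sides whenever $a,b>1$. No game is mirrored for both sides, as that would require $a=b=1$ with $N$ both even and odd.

\paragraph{Parameters} Let $L$ be an integer that is sufficiently large in terms of $u,v,\delta$. Let $\ell$ be a multiple of $2w$ that is sufficiently large in terms of $L$, and let $N$ be sufficiently large in terms of $\ell$. Constants in $O(\cdot)$ depend only on $u,v,\delta$. Constants in $O_L(\cdot)$ may also depend on $L$, but not on $\ell$. Set
\[
d=6w,\qquad \eta=L^{-7},\qquad r_0=\lfloor2^{-\ell}N\rfloor,\qquad k_0=\lfloor\eta^22^{-1/\eta}r_0\rfloor,\qquad c=\eta^22^{-1/\eta-\ell-1}.
\]
A \emph{scale} is a number $k=2^jk_0$ with $0\le j<1/\eta$. A \emph{cut} is an integer $r\in[r_0/2,r_0]$ such that a turn of the opponent starts when $r$ numbers remain. Every scale and cut satisfy
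\[
s\le k\le2\eta^2r,\qquad r=O_L(k),\qquad 2^\ell\le N/r\le2^{\ell+2}.
\]
In particular, for $n\le r$, the number of multisets of at most $n$ elements of $[N]$ is
\begin{equation}\label{eq:count}
\binom{N+n}{n}\le\frac{(2N)^n}{n!}\le2^{n\ell}\,\frac{(8r)^n}{n!}\le2^{n\ell+O(r)}.
\end{equation}

The opponent learns about the player through the following experiment.

\begin{definition}[Simulation]
Fix a cut, a state $\sigma$, a tuple $x\in[N]^k$, and coins $\omega$. Sort $x$ and then shuffle it uniformly using $\omega$. Run the player from state $\sigma$ at the cut, drawing her coins from $\omega$. Whenever the opponent must name a number, he takes the next entry of the shuffled list, skipping entries already named during the simulation. Stop when he needs a number and the list is exhausted.

Let $\Rep(\sigma,x,\omega)$ be the set of numbers named by the player that are not entries of $x$. Let $\Rep_R(\sigma,x,\omega)$ equal this set if it is contained in $R$, and $\emptyset$ otherwise.
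\end{definition}

The set $\Rep(\sigma,x,\omega)$ has at most $\alpha k$ elements. It can be computed without knowing $R$, and it depends on $x$ only as a multiset.

\begin{algorithm}[H]
\caption{$\Extract(R,\sigma,k)$}\label{alg:extract}
\textbf{Parameters:} $D=2^{(1-\beta/2)\ell}$ and $m=6w^2k$
\begin{algorithmic}[1]
\State Sample $B$ uniformly from $R^{k-1}$. For each $z\in[N]$, draw fresh coins $\omega_z$ and let $A(z)=\Rep(\sigma,(z,B),\omega_z)$ and $A_R(z)=\Rep_R(\sigma,(z,B),\omega_z)$.
\State\label{step:greedy} Start with $X=P_1=\emptyset$. While $|X|<k$ and some $z\in R$ has $|A_R(z)\setminus P_1|\ge d$, add $z$ to $X$ and add the elements of $A(z)$ to $P_1$.
\State For each $z\in[N]$, let $A_1(z)=A(z)\setminus P_1$ if this set has fewer than $d$ elements, and $A_1(z)=\emptyset$ otherwise.
\State Let $P_2$ be the set of numbers that lie in $A_1(z)$ for more than $D$ values of $z$. Let $A_2(z)=A_1(z)\setminus P_2$.
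\State Greedily choose up to $m$ disjoint \emph{groups}, each consisting of a number $z\in R$ and $h$ elements of $A_2(z)\cap R$. \textbf{Succeed} if $m$ groups are found.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{The opponent}\label{alg:attack}
\begin{algorithmic}[1]
\State Choose a uniformly random cut $r$. Play uniformly until a set $R$ of $r$ numbers remains.
\State For every candidate $\sigma'$ and scale $k$, run $\Extract(R,\sigma',k)$ independently $N$ times. If no call succeeds, keep playing uniformly.
\State Otherwise, take the groups of the first successful call, and let $Z$ be their union. Let $Q=R\setminus Z$ if $u=1$, and $Q=Z$ if $u\ge2$. Call a group \emph{open} once one of its members has been named. At each move, use the first rule that applies:
\Statex \qquad (a) name the smallest unnamed number that belongs to an open group;
\Statex \qquad (b) name the smallest unnamed number in $Q$;
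\Statex \qquad (c) name the smallest unnamed number.
\end{algorithmic}
\end{algorithm}

A \emph{round} is a turn of the opponent followed by a turn of the player. Call a pair $(R,\sigma)$ \emph{steady} if the player, continuing from it against the uniform opponent, loses within the next $\lfloor\eta^2r_0\rfloor$ rounds with probability at most $\eta$.

\begin{lemma}[Extraction lemma]\label{lem:extract}
Fix a cut. Let $\cE$ be a set of steady pairs with $\Pr[(R,\sigma)\in\cE]\ge\delta$. Then, for some scale $k$, the call $\Extract(R,\sigma,k)$ succeeds with probability at least $\frac1{4ud}$ conditioned on $(R,\sigma)\in\cE$.
\end{lemma}

\begin{lemma}[Compression lemma]\label{lem:compress}
Fix a cut.
\begin{enumerate}
\item If $u\nmid v$, then for every scale $k$, the call $\Extract(R,\sigma,k)$ succeeds with probability at most $2^{-k}$.
\item Suppose $u\mid v$ and the setting is not mirrored. However the candidates are produced, the probability that some call in Algorithm~\ref{alg:attack} succeeds and the player survives is $o(1)$.
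\end{enumerate}
\end{lemma}

We first derive the theorem from these lemmas. Their proofs occupy Sections~\ref{sec:spread}--\ref{sec:compress}.

\begin{proof}[Proof of Theorem~\ref{thm:attack}]
Consider a full game against the uniform opponent, together with an independent random cut. There are at least $r_0/(3w)$ cuts. If the player loses, at most $\eta^2r_0$ of them precede her loss by $\lfloor\eta^2r_0\rfloor$ rounds or fewer. So she reaches the cut and then loses within that many rounds with probability at most $3w\eta^2$. By Markov's inequality,
\begin{equation}\label{eq:steady}
\Pr[\text{she survives the opening and $(R,\sigma)$ is not steady}]\le3w\eta\le\delta .
\end{equation}

Suppose $u\nmid v$. For every cut, $(R,\sigma)$ is steady with probability less than $\delta$. Otherwise, the two lemmas would give $\delta/(4ud)\le2^{-k}$ for some scale $k$, which is false for large $N$. Together with \eqref{eq:steady}, this bounds her survival probability by $2\delta$. Fixing the contents of an oracle leaves an ordinary strategy with $s$ bits, so the bound for oracle strategies follows by averaging.

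Suppose $u\mid v$. Call $(R,\sigma)$ \emph{useful} if $\Extract(R,\sigma,k)$ succeeds with probability at least $1/(4ud)$ for some scale $k$. By Lemma~\ref{lem:extract}, for every cut, the pairs that are steady but not useful have probability less than $\delta$. By \eqref{eq:steady} and faithfulness, the probability that she survives the opening and no candidate forms a useful pair with $R$ is at most $3\delta$. If some candidate does, all calls fail with probability at most $(1-1/(4ud))^N=o(1)$. By Lemma~\ref{lem:compress}, she survives with probability at most $3\delta+o(1)$. The bound on the running time is immediate from the algorithms.
\end{proof}

\subsection{Subsets of $R$ have no short descriptions}\label{sec:spread}

For the rest of Section~\ref{sec:attack}, fix a cut $r$. By \eqref{eq:count}, describing numbers directly costs about $\ell$ bits each. The next claim says that no method describes elements of $R$ with much fewer than $\beta\ell$ bits each.

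\begin{claim}\label{claim:spread}
Every fixed set $S\subseteq[N]$ satisfies
\begin{equation}\label{eq:spread}
\Pr[S\subseteq R]\le2^{-(\beta\ell-1)|S|}.
\end{equation}
Moreover, let $k$ be a scale, and let $\cS$ be a family of sets of size at least $t$ that is chosen independently of $R$. If $|\cS|\le2^{(\beta t-k)\ell+O_L(r)}$, then $R$ contains a member of $\cS$ with probability at most $2^{-k}$.
\end{claim}

\begin{proof}
If $j$ numbers are unnamed and they include $S$, a uniform move misses $S$ with probability $1-|S|/j\le e^{-|S|/j}$. For $1\le i\le\lfloor(N-r)/w\rfloor$, the $i$-th round before the cut contains $u$ uniform moves with $j\le r+iw$. Since
\[
\sum_i\frac u{r+iw}\ge\beta\ln\frac N{r+w}\ge\beta(\ell-1)\ln2,
\]
we obtain \eqref{eq:spread}. For the second statement, we may assume $t\le r$. A union bound gives probability at most $2^{-k\ell+O_L(r)}$. This is at most $2^{-k}$, because $r=O_L(k)$ and $\ell$ is large.
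\end{proof}

We will repeatedly use the following observation. Once the coins $(\omega_z)_{z\in[N]}$ are fixed, the sets $P_1$, $P_2$, and $A_2(z)$ in Algorithm~\ref{alg:extract} are determined by the input state, the multiset $B$, and the set $X$. We call this triple the \emph{record} of the call. The coins are independent of $R$, and by \eqref{eq:count},
\begin{equation}\label{eq:records}
\text{there are at most $2^{2k\ell+O(r)}$ possible records.}
\end{equation}

\subsection{Proof of the extraction lemma (Lemma~\ref{lem:extract})}\label{sec:extract}

In this subsection, everything is conditioned on $(R,\sigma)\in\cE$. This multiplies the probability bounds of Claim~\ref{claim:spread} by at most $1/\delta$.

Given $(R,\sigma)$, a scale $k$, and $y\in R$, define a symmetric function $f_y:R^k\to[0,1]$ by
\[
f_y(x)=\Pr_\omega[y\in\Rep_R(\sigma,x,\omega)].
\]
Let $\mu_y$ be its mean, and let $W_j=\E_{R,\sigma}\sum_yW_j(f_y)$. Since $f_y^2\le f_y$, we have
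\begin{equation}\label{eq:total}
\sum_jW_j(f_y)\le\mu_y\qquad\text{and}\qquad\sum_y\mu_y\le\alpha k .
\end{equation}
By Fact~\ref{fact:ES}, if $x$ and $x'$ are correlated as in that fact and $\omega,\omega'$ are independent, then
\begin{equation}\label{eq:overlap}
\E\big|\Rep_R(\sigma,x,\omega)\cap\Rep_R(\sigma,x',\omega')\big|=\sum_j\rho^jW_j .
\end{equation}
Our first goal is to show that almost all of the available weight $\alpha k$ lies in $W_1$.

\begin{claim}[There are many replies]\label{claim:many}
For every scale $k$ and uniform $x\in R^k$, we have $\E|\Rep_R(\sigma,x,\omega)|\ge\alpha k-O(\eta k)$.
\end{claim}

\begin{proof}
The shuffled entries of $x$ are independent and uniform in $R$. Hence, until the player loses, the simulation is distributed as the next at most $k$ rounds against the uniform opponent. By steadiness, all her moves are legal with probability at least $1-\eta$.

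Let $\nu$ be the number of skipped entries. At most $wk$ numbers are named in the simulation, so $\E\nu\le wk^2/r=O(\eta^2k)$. If her moves are legal, she names at least $\alpha(k-\nu)-v$ distinct elements of $R$. If one of them is an entry of $x$, that entry is read after she names it and is therefore skipped. In this case $|\Rep_R(\sigma,x,\omega)|\ge\alpha k-(\alpha+1)\nu-v$, and the claim follows.
\end{proof}

\begin{claim}[Independent lists share few replies]\label{claim:W0}
Some scale $k$ has $W_0=O(\eta k)$.
\end{claim}

\begin{proof}
Given $(R,\sigma)$, draw $z_1,z_2,\dots$ independently and uniformly from $R$. The quantity $\Phi(k)=H(z_1,\dots,z_k\mid\sigma)/k$ lies between $\log r$ and $\log N$, an interval of length at most $2\ell$. The differences $\Phi(k)-\Phi(2k)$ telescope over the $1/\eta$ scales, so one of them is at most $2\eta\ell$. Fix that scale, and let $x=(z_1,\dots,z_k)$ and $x'=(z_{k+1},\dots,z_{2k})$. Let $\omega,\omega'$ be fresh coins and $Y=(\sigma,\omega,\omega')$. Then
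\[
I(x;x'\mid Y)=I(x;x'\mid\sigma)=2k\big(\Phi(k)-\Phi(2k)\big)\le4\eta k\ell .
\]
Let $S=\Rep_R(\sigma,x,\omega)\cap\Rep_R(\sigma,x',\omega')$. By \eqref{eq:overlap}, $\E|S|=W_0$. Each of $(x,Y)$ and $(x',Y)$ determines a superset of $S$ of size at most $\alpha k$. Therefore
\[
H(S\mid Y)\le I(x;x'\mid Y)+H(S\mid x,Y)+H(S\mid x',Y)\le4\eta k\ell+2\alpha k .
\]
On the other hand, $S\subseteq R$, and $R$ is independent of the coins. So \eqref{eq:spread} gives $\Pr[S=T\mid\omega,\omega']\le\delta^{-1}2^{-(\beta\ell-1)|T|}$ for every $T$, and hence
\[
H(S\mid Y)\ge H(S\mid\omega,\omega')-s\ge(\beta\ell-1)W_0-\log(1/\delta)-k .
\]
Comparing the two bounds gives $W_0=O(\eta k+k/\ell)=O(\eta k)$.
\end{proof}

From now on, $k$ is the scale given by Claim~\ref{claim:W0}.

\begin{claim}[The weight is on level one]\label{claim:W1}
$W_1\ge\alpha k-O(k/L)$.
\end{claim}

\begin{proof}
Fill a $k\times L$ table with independent uniform elements of $R$, and let $V$ be the set of its entries. Form $L^2$ tuples $x^1,\dots,x^{L^2}$, each by selecting a uniformly random cell in every row, with all selections independent. Any two of these tuples are correlated as in Fact~\ref{fact:ES}, with $\rho=1/L$. Let $S_i=\Rep_R(\sigma,x^i,\omega^i)$ for independent coins $\omega^i$, and let $U=\bigcup_iS_i$.

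We first bound $\E|U|$. Given the coins, the set $V\cup U\subseteq R$ is determined by $\sigma$, by $V$, by the multisets $x^i$, and by which of the $S_i$ are empty. Given $V$, each multiset has at most $2^{(L+1)k}$ possibilities. By \eqref{eq:count}, the set $V\cup U$ thus ranges over at most $2^{Lk\ell+O_L(r)}$ values. Claim~\ref{claim:spread} with $t=(L+1)k/\beta$ yields
\[
\E|V\cup U|\le(1+\alpha)(L+1)k+o(1).
\]
Counting collisions gives $\E|V|\ge Lk-(Lk)^2/r\ge Lk-k$. The set $S_i$ contains no entry of $x^i$, and given $(R,\sigma)$ it is independent of the contents of the cells that $x^i$ does not select. Hence $\E|V\cap U|\le L^2\cdot Lk\cdot\alpha k/r\le k$. Altogether,
\[
\E|U|=\E|V\cup U|-\E|V|+\E|V\cap U|\le\alpha Lk+O(k).
\]

Let $n_y$ be the number of sets $S_i$ that contain $y$, and let $M=\E|S_1\cap S_2|$. By Cauchy--Schwarz,
\[
\big(L^2\,\E|S_1|\big)^2=\Big(\E\sum_{y\in U}n_y\Big)^2\le\E|U|\cdot\E\sum_yn_y^2\le\E|U|\cdot\big(L^2\alpha k+L^4M\big).
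\]
With Claim~\ref{claim:many}, this gives $M\ge\alpha k/L-O(k/L^2)$. By \eqref{eq:total} and \eqref{eq:overlap}, we also have $M\le W_0+W_1/L+\alpha k/L^2$. Since $W_0=O(k/L^7)$, the claim follows.
\end{proof}

Level-one weight could come from many weak dependencies. We show next that it comes from strong ones, and that these are spread over many different replies.

\begin{claim}[One move yields $\alpha$ new replies]\label{claim:fresh}
Consider the call $\Extract(R,\sigma,k)$. Let $P$ be a set of at most $Lk$ numbers that may depend arbitrarily on $R$, $\sigma$, and the execution. Then
\[
\E\Big[\frac1r\sum_{z\in R}|A_R(z)\setminus P|\Big]\ge\alpha-O(1/L).
\]
\end{claim}

\begin{proof}
Fix $(R,\sigma)$, and set $\theta=L^{-2}$. For $y,z\in R$, let $g_y(z)=\E[f_y\mid x_1=z]-\mu_y$. By symmetry, $W_1(f_y)=k\,\E_z[g_y(z)^2]$. Call $y$ \emph{light} if $\mu_y\le L^{-6}$. Say that $z$ \emph{triggers} $y$ if $y$ is light and $g_y(z)>\theta$.

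Fix a light $y$. Since $g_y\ge-\mu_y\ge-\theta$, the numbers $z$ that do not trigger $y$ are exactly those with $|g_y(z)|\le\theta$. Let $g'$ agree with $g_y$ on these numbers and vanish elsewhere. Put
\[
\tau=k\,\E_z[g'(z)^2]\qquad\text{and}\qquad\psi(x)=\sum_{i=1}^k\big(g'(x_i)-\E g'\big).
\]
Then $\E[f_y\psi]=k\,\E_z[g_y(z)g'(z)]=\tau$, and $\tau\le\mu_y\le\theta^2$ by \eqref{eq:total}. The terms of $\psi$ are independent, centered, and at most $2\theta$ in absolute value, and their variances sum to at most $\tau$. So $\E[\psi^4]\le3\tau^2+4\theta^2\tau\le7\theta^2\mu_y$. By H\"older's inequality,
\[
\tau\le\E\big[f_y^{4/3}\big]^{3/4}\,\E[\psi^4]^{1/4}\le\mu_y^{3/4}(7\theta^2\mu_y)^{1/4}\le2\mu_y/L .
\]
Thus the pairs $(z,y)$ in which $y$ is light and not triggered by $z$ contribute at most $2\alpha k/L$ to $W_1$. A number $y$ that is not light has $W_1(f_y)\le\mu_y\le L^6\mu_y^2$, so such numbers contribute at most $L^6W_0=O(k/L)$. By Claim~\ref{claim:W1},
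\[
\E\Big[\frac1r\sum_{(z,y):\ z\text{ triggers }y}g_y(z)^2\Big]\ge\alpha-O(1/L).
\]

If $z$ triggers $y$, then $\Pr[y\in A_R(z)\mid R,\sigma]=g_y(z)+\mu_y\ge g_y(z)^2$. So the expected number of triggering pairs with $y\in A_R(z)$ is at least $(\alpha-O(1/L))r$. It remains to discard the pairs with $y\in P$. A light $y$ has $k\,\E_z[g_y(z)^2]\le L^{-6}$, so it is triggered by at most $L^{-6}r/(k\theta^2)=r/(kL^2)$ numbers. Hence at most $r/L$ pairs are discarded, whatever $P$ is.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Call the execution \emph{regular} if $|P_1|<dk$ and $|P_2\cap R|<dk$. We show that it is regular except with probability $2^{1-k}/\delta$, by applying Claim~\ref{claim:spread} twice with $t=dk$. Note that $\beta t\ge6k$.

First, $P_1\subseteq R$, and by \eqref{eq:records} it has at most $2^{2k\ell+O(r)}$ possible values given the coins. So the claim applies to the values of size at least $t$. Second, $|P_2|\le dN/D\le4dr\,2^{\beta\ell/2}$. Hence $P_2$ has at most $|P_2|^t/t!\le2^{\beta t\ell/2+O(r)}$ subsets of size $t$. Over all records, there are at most $2^{(2k+\beta t/2)\ell+O(r)}$ such subsets. The claim applies because $2k+\beta t/2\le\beta t-k$.

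Consider a regular execution. Every iteration of Step~\ref{step:greedy} adds at least $d$ elements to $P_1$, so the loop ends with $|X|<k$. Consequently, $|A_R(z)\setminus P_1|<d$ for all $z\in R$. Let $Z$ be the union of the groups found, and let $P=P_1\cup(P_2\cap R)\cup Z$. Then $|P|\le2dk+(h+1)m\le Lk$. For every $z\in R$,
\[
A_R(z)\setminus P\subseteq(A_2(z)\cap R)\setminus Z\qquad\text{and}\qquad|A_R(z)\setminus P|<d .
\]
If the call fails, no further group can be added, so $|A_R(z)\setminus P|\le h-1$ for all $z\in R\setminus Z$.

On irregular executions, set $P=\emptyset$. They contribute $o(1)$ to the expectation in Claim~\ref{claim:fresh}, since $|A_R(z)|\le\alpha k$. That claim now gives
\[
\alpha-O(1/L)\le(h-1)+\frac{dLk}r+d\cdot\Pr[\text{the call succeeds}]+o(1).
\]
We have $\alpha-(h-1)\ge1/u$ and $k/r\le2L^{-14}$. For large $L$, the success probability is therefore at least $1/(4ud)$.
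\end{proof}

\subsection{Proof of the compression lemma (Lemma~\ref{lem:compress})}\label{sec:compress}

When $u\nmid v$, the groups themselves have too short a description.

\begin{proof}[Proof of Lemma~\ref{lem:compress}, Item 1]
If the call succeeds, the union of the groups is a subset of $R$ of size $t=(h+1)m$. Given the coins, it is determined by the record, the $m$ numbers $z$, and a subset of $A_2(z)$ for each of them. By \eqref{eq:count} and \eqref{eq:records}, it has at most $2^{(2k+m)\ell+O(r)}$ possible values. Since $u\nmid v$, we have $u(h+1)\ge w+1$. Hence $\beta t\ge m+m/w\ge m+3k$, and Claim~\ref{claim:spread} applies.
\end{proof}

When $u\mid v$, we describe all of $R$ by replaying the rest of the game. The savings come from the moves made by rule (a).

\begin{claim}\label{claim:cheap}
Suppose the setting is not mirrored and Algorithm~\ref{alg:attack} plays with $m$ groups. If the player survives, then rule (a) is used at least $m/w$ times.
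\end{claim}

\begin{proof}
The opponent never repeats a number, so all of $R$ gets named.

Suppose $u\ge2$, and consider a turn of the opponent that starts while $Z$ has an unnamed number. Either its first move uses rule (a), or that move opens a group by rule (b) and the second move uses rule (a). Since $|Z|\ge2m$ and each round names $w$ numbers, there are at least $2m/w$ such turns.

Suppose $u=1$, so that each group has size $w$. Rule (c) could apply only if the unnamed numbers formed a union of whole groups. This never happens at a turn of the opponent, because the setting is not mirrored. Hence every group is opened by the player. She cannot finish a group in the turn in which she opens it, so that turn is followed by a use of rule (a). She opens at most $v$ groups per turn, so there are at least $m/v$ such turns.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}, Item 2]
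Fix one of the polynomially many calls, and let $k$ be its scale. It suffices to show that, with probability at most $2^{-k}$, the opponent uses this call and the player survives. Fix the coins $(\omega_z)$ of the call and all coins that the player tosses after the cut. They are independent of $R$. We count the sets $R$ for which the event can then occur.

A record determines a graph on $[N]$, in which two numbers are adjacent if both lie in $\{z\}\cup A_2(z)$ for some $z$. Each group is a clique in this graph. Each number lies in at most $D+1$ of these sets, so all degrees are at most $\Delta=2dD$. Note that $r\Delta/N\le2d\,2^{-\beta\ell/2}\le1$.

Let $n\le\beta r+u$ be the number of moves of the opponent after the cut. Encode a completed game by the following data:
\begin{itemize}
\item the record of the call and the player's true state $\sigma$;
\item the sequence of rules used in the $n$ moves;
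\item the sets $T_b,T_c\subseteq[N]$ of numbers named by rules (b) and (c);
\item a set $T_a\subseteq[r]\times[\Delta]$ with one pair $(i,j)$ for each number $y$ named by rule (a). Here the group of $y$ was opened by the $i$-th number named after the cut, and $y$ is the $j$-th neighbor of that number.
\end{itemize}

These data determine the game move by move. The player's moves follow from $\sigma$, her fixed coins, and the earlier moves. Rule (b) names the elements of $T_b$ in increasing order, and rule (c) does the same for $T_c$. For a move by rule (a), decode all pairs $(i,j)\in T_a$ for which the $i$-th number has already been named, and take the smallest decoded number that is still unnamed. This is correct, because all decoded numbers belong to open groups and the actual move is among them. In particular, the data determine $R$.

By Claim~\ref{claim:cheap}, $|T_a|\ge m/w=6wk$. So the number of choices for the rule sequence and the three sets is at most
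\begin{align*}
3^n\sum_{\substack{n_a+n_b+n_c=n\\ n_a\ge6wk}}\frac{(r\Delta)^{n_a}N^{n_b}N^{n_c}}{n_a!\,n_b!\,n_c!}
&\le\Big(\frac{r\Delta}N\Big)^{6wk}\frac{(9N)^n}{n!}&&\text{by the multinomial theorem}\\
&\le2^{-3k\ell+O(r)}\cdot2^{n\ell+O(r)}&&\text{since $\beta w\ge1$ and $N\le2^{\ell+2}r$.}
\end{align*}
Multiply by $2^s$ and by \eqref{eq:records}, and note that $u\ell\le r$ for large $N$. This leaves at most $2^{(\beta r-k)\ell+O(r)}$ possible sets $R$. Claim~\ref{claim:spread} with $t=r$ finishes the proof.
\end{proof}

\section{Equivalence with one-way functions}\label{sec:owf}

We now prove the characterization stated in Theorem~\ref{thm:intro-owf}.

\begin{theorem}[Characterization]\label{thm:owf}
Fix a setting that is not mirrored and has $u\mid v$. The following are equivalent.
\begin{enumerate}
\item One-way functions exist.
\item For every $\varepsilon>0$, some efficient strategy with $O(N^\varepsilon)$ bits of memory survives every probabilistic polynomial-time opponent with probability $1-N^{-\omega(1)}$.
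\item For some constant $p>0$, some efficient strategy with $o(N)$ bits of memory survives every probabilistic polynomial-time opponent with probability at least $p$, for all sufficiently large $N$.
\end{enumerate}
\end{theorem}

The strategy in Item 2 comes from the following lemma, which is proved in Section~\ref{sec:oracle}.

\begin{lemma}\label{lem:oracle}
Suppose $u\mid v$. Given oracle access to a secret uniformly random permutation of $[N]$, an efficient strategy with $O(\log^6N)$ bits of memory survives every opponent with probability $1-N^{-\omega(1)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:owf}]
Item 2 clearly implies Item 3.

\emph{Item 3 implies Item 1.} Suppose one-way functions do not exist. Fix a strategy as in Item 3, and let $\delta=p/5$. Let $q$ be an increasing polynomial such that the opening, including the player's moves, can be sampled from $q(N)$ random bits up to exponentially small statistical error. Let $N(n)$ be the largest $N$ of the given residue with $q(N)\le n$. For $\xi\in\zo^n$, let $f(\xi)$ be the outcome $(r,R)$ or $\bot$ of the opening on $[N(n)]$ with coins $\xi$. Let $I$ be the inverter given by Fact~\ref{fact:IL} for $f$ and $\delta/2$.

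The opponent runs Algorithm~\ref{alg:attack} and produces the candidates himself. For each of the polynomially many $n$ with $N(n)=N$, he computes $I(1^n,(r,R))$, replays the opening with these coins, and lists the player's resulting state. If the replay fails, he lists an arbitrary state. This opponent runs in polynomial time, and his list is $\delta$-faithful for infinitely many $N$. By Theorem~\ref{thm:attack}, the player survives with probability at most $4\delta<p$ for infinitely many $N$, a contradiction.

\emph{Item 1 implies Item 2.} The player stores a key of length $n=\lceil N^{\varepsilon}\rceil$ for a pseudorandom function $F$ (Fact~\ref{fact:PRF}). She runs the strategy of Lemma~\ref{lem:oracle} with the permutation that sorts $F(1),\dots,F(N)$, breaking ties by index. If $F$ were truly random, this permutation would be within statistical distance $N^22^{-n}$ of uniform, and she would lose with negligible probability. The whole game can be simulated in time $\operatorname{poly}(n)$ with oracle access to $F$, and only polynomially many $N$ correspond to each $n$. So an efficient opponent who wins with non-negligible probability would distinguish $F$ from a random function.
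\end{proof}

\subsection{A strategy with an oracle (Lemma~\ref{lem:oracle})}\label{sec:oracle}

As in \cite{GS19,Fei19}, the player mirrors according to a secret partition and keeps a reserve for the rare turns in which this is not enough. Our reserve consists of sketches that are each used once, as in \cite{BJWY20}.

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
The player uses the permutation to translate between numbers and internal labels, and she makes all decisions in terms of labels. Given the play so far, the permutation is uniform on the unnamed numbers. Hence every legal move of the opponent has a uniformly random unnamed label, and it suffices to survive the uniform opponent.

Split the labels into consecutive blocks of size $\alpha+1$, with at most $\alpha$ labels left over. A block is \emph{intact} if none of its labels has been named. An unnamed label is \emph{pending} if it is not in an intact block. The player stores the pending labels. She can maintain this list, because a legal move outside it lies in an intact block, whose other $\alpha$ labels then become pending.

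At each move, she names a pending label if there is one. Otherwise, she \emph{requests} an intact block and names one of its labels. A turn of the opponent creates at most $u\alpha=v$ pending labels. By induction, at most $\alpha$ labels are pending after each of her turns, and at most $\alpha+v$ at any time.

When $j$ labels are unnamed, a move of the opponent hits a pending label with conditional probability at most $(\alpha+v)/j$. These bounds sum to $O(\log N)$. So, for $t=\lceil\log^2N\rceil$, the probability of $t$ or more hits is at most $O(\log N)^t/t!=N^{-\omega(1)}$. A turn with no hit creates $v$ pending labels, and then her next turn needs no request. Thus, except with negligible probability, she makes at most $v(t+1)$ requests.

To serve them, she keeps $v(t+1)$ batches of $t$ independent sketches. A sketch contains a pairwise independent hash function from block indices to $\lceil\log N\rceil+2$ bits. For each $i$, it also stores the number and the sum of the indices of the intact blocks whose hash begins with $i$ zeros. These counters are updated whenever a block stops being intact, and a sketch takes $O(\log^2N)$ bits. If some count equals $1$, the corresponding sum is the index of an intact block. By the isolation lemma of Valiant and Vazirani \cite{VV86}, for every fixed nonempty set of intact blocks, some count equals $1$ with probability at least $1/8$.

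Each request uses a new batch, whose hash functions are independent of the play so far. An intact block exists at that time, since the game is not over and nothing is pending. So a request fails with probability at most $(7/8)^t=N^{-\omega(1)}$. The total memory is $O(t^2\log^2N)=O(\log^6N)$ bits.
\end{proof}

\end{document}
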